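\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,float}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]

\newcommand{\E}{{\sf E}}
\newcommand{\Var}{{\sf Var}}
\newcommand{\prob}{{\sf Prob}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Distributed Principal Component Analysis from One Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kannan, Vempala and Woodruff showed that $s$ servers holding $n\times d$ matrices $A^1,\ldots,A^s$ can compute a $(1+\eps)$-optimal rank-$k$ approximation of $A^1+\cdots+A^s$ while exchanging $O(sdk/\eps+sk^2/\eps^4)$ words. We give a short, self-contained proof of this theorem, including the bound on the word size. The proof applies a single one-sided inequality for random sign matrices twice. The inequality follows from a second-moment calculation and the Sherman--Morrison formula. No nets, exponential tail bounds, subspace embeddings, approximate matrix products or sketched regression are used.
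\end{abstract}

\section{Introduction}

When a data matrix is spread over many machines, the main cost of Principal Component Analysis (PCA) is often the traffic between them. A very general way to spread it is as a sum: each machine holds a matrix of full size, and any entry of the data may have contributions from all of them. Kannan, Vempala and Woodruff \cite{KVW14} showed that even then, PCA can be done with a number of words that does not grow with the number of rows.

Their algorithm takes two random sketches. The first finds a subspace of dimension $O(k/\eps)$ that contains a good solution, and the second picks a solution inside it. The algorithm is simple, but its analysis draws on much of the theory of sketching. This paper gives a direct analysis. It concerns their main result on PCA, \cite[Theorem 1.1]{KVW14}, and does not treat their lower bounds or their results on frequency moments.

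\paragraph{Model.}
We use the model of \cite{KVW14}. There are $s$ servers, one of which is the Central Processor (CP), and every message goes to or from the CP. Local computation, including the singular value decomposition (SVD), is done on real numbers. Linear space means $O(nd)$ numbers per server. A $b$-bit entry is an integer of absolute value at most $2^b$, up to a common scale. A word is long enough to name a server.\footnote{That is, $\log s=O(b+\log(nd))$. This is implicit in \cite{KVW14}, whose algorithm broadcasts the same two sums over the $s$ servers as the one below. Without this convention, $\log(nd)$ should be read as $\log(nds)$, both there and here.}

\paragraph{Our Results.}
We give a new proof of the following theorem.

\begin{theorem}[\cite{KVW14}]\label{thm:main}
Fix a constant $0<\delta<1$. Let $k\ge 1$ and $0<\eps\le 1$, let server $t$ hold an $n\times d$ matrix $A^t$, and put $A=A^1+\cdots+A^s$. There is an algorithm after which server $t$ holds an $n\times d$ matrix $C^t$, such that $C=C^1+\cdots+C^s$ has rank at most $k$ and, with probability at least $1-\delta$,
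\[
\|A-C\|_F\le(1+\eps)\min_{\rank(X)\le k}\|A-X\|_F .
\]
It uses polynomial time, linear space and $O(1)$ rounds, and it communicates $O(sdk/\eps+sk^2/\eps^4)$ real numbers. If the inputs have $b$-bit entries, each of these numbers is a word of $O(b+\log(nd))$ bits.
\end{theorem}

We know of two earlier proofs. The one in \cite{KVW14}, also presented in \cite{Woo14}, handles the first sketch by a theorem of Clarkson and Woodruff \cite{CW09}, which follows Sarl\'os \cite{Sar06} in combining sketched regression, approximate matrix multiplication and a subspace embedding. It handles the second sketch by another subspace embedding. The embeddings in turn need a net argument and high-moment estimates for signs with limited independence.

Boutsidis, Woodruff and Zhong \cite{BWZ16} improve the leading term to $O(sdk)$, an improvement that we do not reprove. They use the projection-cost preserving sketches of \cite{CEMMP15}, whose streamlined analysis \cite{MM20} still rests on subspace embeddings and approximate matrix multiplication. Their bound on the word size also needs smoothed analysis and a separate algorithm for inputs of small rank.

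We keep the algorithm of \cite{KVW14}, with a different distribution for the signs, and replace all of these tools by Theorem~\ref{thm:sketch}. It says that a sketch with $O(j)$ rows cannot shrink $|Bx|^2$ by much, apart from an additive term determined by the singular values of $B$ beyond the $j$-th. For the first sketch we apply it to vectors that the sketch sends to zero. For the second we apply it to a matrix for which the additive term is zero. The price is that the communication depends polynomially on $1/\delta$, which does not matter for Theorem~\ref{thm:main}.

Several ingredients come from earlier work. When the additive term is zero, Theorem~\ref{thm:sketch} is known, with a much smaller failure probability, from Oliveira \cite{Oli16} and Yaskov \cite{Yas14}. Oliveira uses the PAC-Bayesian method, and notes that four-wise independent coordinates suffice and that his results adapt to ridge regression. Yaskov uses the barrier of Batson, Spielman and Srivastava \cite{BSS12} in the form of the soft spectral edge of Srivastava and Vershynin \cite{SV13}, and so do we. Leaving out one sample and applying Sherman--Morrison is standard in random matrix theory; the closest use we know is by Mourtada and Rosasco \cite{MR22}, for a fixed ridge and bounded vectors. Two-sided bounds with our additive term are used for low-rank approximation in \cite{CMM17,CD26}, and the step from such a spectral bound to a Frobenius bound is familiar from \cite{GP14}. One-sided conditions on sketches are studied in \cite{CEMT25,TW26}.

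What we have not seen before is the short proof of Theorem~\ref{thm:sketch}, and its use for the whole of Theorem~\ref{thm:main}. The proofs in \cite{SV13,Yas14} add the samples one at a time and estimate how far the barrier moves at each step. We look only at the final matrix, and need to know only that deleting a sample cannot raise the barrier.

\section{Low-rank Approximation}

As in \cite{KVW14}, write $f_j(B)=\min_{\rank(X)\le j}\|B-X\|_F$. Thus $f_j(B)^2=\sum_{a>j}\sigma_a^2$, where $\sigma_1\ge\sigma_2\ge\cdots$ are the singular values of $B$. We write $|x|$ for Euclidean length and $\preceq$ for the positive semidefinite order. All projections are orthogonal.

\subsection{Sketches and the algorithm}

A \emph{sign sketch} is a random matrix with independent rows, each consisting of $n$ four-wise independent uniform signs $\pm1$. One row can be generated from a seed of $O(\log n)$ bits in the usual way \cite{AMS99}: evaluate a uniformly random polynomial of degree at most three at $n$ distinct points of a field of size $2^{O(\log n)}$ and characteristic two, and keep one bit of each value.

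If $\xi$ is such a row and $N\succeq0$ is fixed, then
\begin{equation}\label{eq:moments}
\E\,\xi^TN\xi=\tr N,\qquad \Var(\xi^TN\xi)\le 2(\tr N)^2 .
\end{equation}
Indeed, $\xi^TN\xi=\tr N+2\sum_{a<c}N_{ac}\xi_a\xi_c$, the products $\xi_a\xi_c$ are orthonormal with mean zero, and $N_{ac}^2\le N_{aa}N_{cc}$. We use no other property of the signs.

\begin{theorem}\label{thm:sketch}
Let $B$ be an $n\times d$ matrix, $S$ an $m\times n$ sign sketch, $j\ge1$ an integer and $0<\gamma<1$. With probability at least $1-32j/(\gamma^2m)$,
\[
(1-\gamma)\,|Bx|^2\ \le\ \frac1m\,|SBx|^2+\frac{f_j(B)^2}{j}\,|x|^2
\qquad\text{for all }x\in\R^d .
\]
\end{theorem}

The algorithm is the variant of {\sc AdaptiveCompress} \cite{KVW14} that sends only integers when the input is integral. Its parameters here are
\[
\eta=\eps/3,\qquad j=\lceil k/\eta\rceil,\qquad m=\lceil 256j/\delta\rceil,\qquad r=\lceil 68m/(\delta\eta^2)\rceil .
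\]

\begin{figure}[H]
\begin{center}
\fbox{\parbox{0.95\textwidth}{
\medskip
{\sc TwoSketches}($k,\eps,\delta$)
\begin{enumerate}
\item The CP broadcasts seeds for independent sign sketches $S$ and $P$, with $m$ and $r$ rows.
\item Server $t$ sends $SA^t$. The CP adds these to get $SA$, and broadcasts a matrix $Y$ made of a maximal linearly independent set of rows of $SA$.
\item Server $t$ sends $PA^tY^T$. The CP broadcasts their sum $Z=PAY^T$.
\item Each server computes $W=Z(YY^T)^{-1}Y$. By a common deterministic rule it finds the top $k$ right singular vectors of $W$, omitting any with singular value zero. Let $Q$ be the projection onto their span. (If $SA=0$, take $W=0$ and $Q=0$.)
\item Server $t$ outputs $C^t=A^tQ$.
\end{enumerate}
}}
\end{center}
\end{figure}

\subsection{Lower bound for the sketched norm}

The idea is to track the trace $\tau$ of a resolvent, which is large if the sketch shrinks some vector too much. Each of the $m$ rows contributes about $\tau$ on average to a certain sum. That sum is at most $2j+(1-\gamma)m\tau$ on average, so $\tau$ must usually be small.

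\begin{proof}[Proof of Theorem~\ref{thm:sketch}]
We may assume $B\neq0$. It is enough to prove the statement with an arbitrary $\lambda>f_j(B)^2/j$ in place of $f_j(B)^2/j$, since the events are nested and we can let $\lambda$ decrease to that value.

Let $B=U\Sigma V^T$ be a compact SVD, with $\Sigma$ invertible and its diagonal in decreasing order. Let $\xi_1,\ldots,\xi_m$ be the rows of $S$, and put
\[
z_i=U^T\xi_i,\qquad G=\sum_{i=1}^m z_iz_i^T,\qquad D=m\lambda\Sigma^{-2},\qquad H=G+D .
\]
For $y=\Sigma V^Tx$ we have $|y|=|Bx|$ and $y^THy\le|SBx|^2+m\lambda|x|^2$. So it suffices to bound the probability that $\lambda_{\min}(H)\le\theta$, where $\theta=(1-\gamma)m$.

Cauchy--Schwarz gives $(H^{-1})_{aa}\ge1/H_{aa}$, and (\ref{eq:moments}) gives $\E\,G_{aa}=m$. Since $GH^{-1}=I-DH^{-1}$ and $D$ is diagonal,
\begin{equation}\label{eq:dim}
\E\tr(GH^{-1})\ \le\ \sum_a\E\,\frac{G_{aa}}{G_{aa}+D_{aa}}\ \le\ j+\sum_{a>j}\frac{m}{D_{aa}}\ =\ j+\frac{f_j(B)^2}{\lambda}\ \le\ 2j .
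\end{equation}

\emph{The barrier.} Put $\phi=\gamma/4$. For a symmetric matrix $X$, the function $u\mapsto\tr(X-uI)^{-1}$ increases continuously from $0$ to $\infty$ on $(-\infty,\lambda_{\min}(X))$. Let $u(X)$ be the point where it equals $\phi$, and define
\[
\ell(X)=\min\{u(X),\theta\},\qquad R(X)=\bigl(X-\ell(X)I\bigr)^{-1}\succ0 .
\]
Then $\tr R(X)\le\phi$, with equality whenever $u(X)\le\theta$, and in particular whenever $\lambda_{\min}(X)\le\theta$. Moreover,
\begin{equation}\label{eq:monotone}
X'\preceq X\quad\Longrightarrow\quad \ell(X')\le\ell(X)\ \text{ and }\ \tr R(X')\ge\tr R(X).
\end{equation}
The first inequality holds because inversion reverses the order, so that $u(X')\le u(X)$. For the second, either $\tr R(X')=\phi$, or else $\ell(X')=\ell(X)=\theta$ and so $R(X')\succeq R(X)$.

Write $\ell=\ell(H)$, $R=R(H)$ and $\tau=\tr R$. We estimate $\tr(GR)=\sum_i z_i^TRz_i$ from both sides.

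\emph{From below.} Let $R_i=R(H-z_iz_i^T)$, $\tau_i=\tr R_i$ and $q_i=z_i^TR_iz_i$. By (\ref{eq:monotone}), we have $\tau\le\tau_i\le\phi$ and $R^{-1}\preceq R_i^{-1}+z_iz_i^T$. The Sherman--Morrison formula now gives
\[
z_i^TRz_i\ \ge\ z_i^T\bigl(R_i^{-1}+z_iz_i^T\bigr)^{-1}z_i\ =\ \frac{q_i}{1+q_i}\ \ge\ q_i-q_i^2 .
\]
The matrix $R_i$ depends only on the rows other than $\xi_i$. Given those rows, (\ref{eq:moments}) with $N=UR_iU^T$ shows that $q_i-q_i^2$ has mean at least $\tau_i-3\tau_i^2\ge(1-3\phi)\tau_i$. Summing over $i$ and using $\tau_i\ge\tau$,
\begin{equation}\label{eq:below}
\E\tr(GR)\ \ge\ (1-3\phi)\,m\,\E\tau .
\end{equation}

\emph{From above.} We have $R=H^{-1}+\ell H^{-1}R$. The matrix $H^{-1}R$ is positive definite, because its factors are positive definite and commute. As $0\preceq G\preceq H$, it follows that $0\le\tr(GH^{-1}R)\le\tau$. Using $\ell\le\theta$, $\theta>0$ and (\ref{eq:dim}),
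\begin{equation}\label{eq:above}
\E\tr(GR)\ \le\ 2j+\theta\,\E\tau\ =\ 2j+(1-4\phi)\,m\,\E\tau .
\end{equation}

Together, (\ref{eq:below}) and (\ref{eq:above}) give $\E\tau\le2j/(\phi m)$. By Markov's inequality,
\[
\prob\bigl(\lambda_{\min}(H)\le\theta\bigr)\ \le\ \prob(\tau=\phi)\ \le\ \frac{2j}{\phi^2m}\ =\ \frac{32j}{\gamma^2m}.\qedhere
\]
\end{proof}

\subsection{Upper bound for the error and the communication}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The outputs add up to $C=AQ$, which has rank at most $k$. Let $A_k$ be the SVD of $A$ truncated to rank $k$, and put $T=A-A_k$ and $F=\|T\|_F^2=f_k(A)^2$. The column spaces of $A_k$ and $T$ are orthogonal.

Let $\Pi=Y^T(YY^T)^{-1}Y$ be the projection onto the row space of $SA$. Then $W=PA\Pi$, so the range of $Q$ lies in that of $\Pi$. By Pythagoras,
\begin{equation}\label{eq:split}
\|A-AQ\|_F^2=\|A_k(I-\Pi)\|_F^2+\|T(I-\Pi)\|_F^2+\|A\Pi(I-Q)\|_F^2 .
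\end{equation}
Each sketch controls one of the outer terms.

\emph{The first sketch.} Apply Theorem~\ref{thm:sketch} to $A$ and $S$, with $\gamma=1/2$. It fails with probability at most $128j/m\le\delta/2$. Otherwise, every $x$ with $SAx=0$ satisfies
\[
|A_kx|^2\ \le\ |Ax|^2\ \le\ \frac{2f_j(A)^2}{j}\,|x|^2\ \le\ \frac{2\eta F}{k}\,|x|^2 .
\]
Since $I-\Pi$ projects onto the kernel of $SA$, each squared singular value of $A_k(I-\Pi)$ is at most $2\eta F/k$. At most $k$ of them are nonzero, so
\begin{equation}\label{eq:first}
\|A_k(I-\Pi)\|_F^2\le2\eta F .
\end{equation}

\emph{The second sketch.} Condition on $S$. Apply Theorem~\ref{thm:sketch} to $A\Pi$ and $P$, with $\gamma=\eta$ and with $m$ in the role of $j$. There is no additive term, because $A\Pi$ has rank at most $m$. Summing the inequality over the columns of $I-Q$ gives the first step of
\begin{equation}\label{eq:second}
(1-\eta)\|A\Pi(I-Q)\|_F^2\ \le\ \frac1r\|W-WQ\|_F^2\ \le\ \frac1r\|PT\Pi\|_F^2\ \le\ (1+\eta)\|T\Pi\|_F^2 .
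\end{equation}
The second step holds because $WQ$ is a best rank-$k$ approximation of $W$, while $W-PT\Pi=PA_k\Pi$ has rank at most $k$. The third is Chebyshev's inequality, using (\ref{eq:moments}) with $N=T\Pi T^T$ for each row of $P$, and it fails with probability at most $2/(\eta^2r)$. So (\ref{eq:second}) fails with probability at most $(32m+2)/(\eta^2r)\le\delta/2$.

Since $\eta\le1/3$, we have $(1+\eta)/(1-\eta)\le1+3\eta$. Substituting (\ref{eq:first}) and (\ref{eq:second}) into (\ref{eq:split}), we get, with probability at least $1-\delta$,
\[
\|A-C\|_F^2\ \le\ 2\eta F+\|T(I-\Pi)\|_F^2+(1+3\eta)\|T\Pi\|_F^2\ \le\ (1+5\eta)F\ \le\ (1+\eps)^2F .
\]

\emph{Communication.} There are three rounds. Each server exchanges $O(m+r)$ words in Step~1, $O(md)$ numbers in Step~2 and $O(rm)$ numbers in Step~3. As $m=O(k/\eps)$ and $r=O(k/\eps^3)$, the total is $O(sdk/\eps+sk^2/\eps^4)$. For $b$-bit inputs, every matrix entry sent is an integer of absolute value at most $d\,(ns2^b)^2$, and so fits in one word.

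\emph{Time and space.} A sketch that would have $n$ or more rows is replaced by $I_n$. This does not increase the communication, and it makes (\ref{eq:first}), or (\ref{eq:second}) without the factors $1/r$, hold with certainty. The sketches are regenerated from their seeds when needed, the CP keeps running sums, and $Q$ is stored as a list of singular vectors. Since $Y$ has at most $\min(n,d)$ rows, every stored matrix has at most $nd$ entries. The local work consists of matrix products, Gaussian elimination and one thin SVD, so it takes polynomial time and linear space.
\end{proof}

\end{document}
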